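\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\pw}{\mathbf{pw}}

\title{Jungles, kings, and one pass of swaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fomin and Pilipczuk proved that in a semi-complete $n$-vertex digraph one can find, in time $2^{O(k\log k)}n^3\log n$, a path decomposition of width at most $4k^2+7k$ or a $k$-jungle. We give a short proof from first principles, with width $12k-10$ and running time $O(n^2)$. The algorithm sorts the vertices by out-degree and reads each arc once, swapping two numbers whenever the arc is not yet accounted for. Two further statements follow.
\begin{itemize}
\item The decomposition, which does not depend on $k$, has width at most six times the optimum.
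\item Topological containment of a digraph $H$ in a semi-complete $n$-vertex digraph can be tested in time $O(n^2)+2^{O(|H|^3)}n$.
\end{itemize}
\end{abstract}

\section{Introduction}\label{sec:introduction}

\noindent\textbf{Width and obstacles.} Many graph algorithms start by computing either a narrow decomposition, on which dynamic programming is possible, or a highly connected obstacle, which answers the question for a different reason. For general digraphs this scheme has clear limits: deciding whether the input contains a subdivision of a digraph $H$ is NP-complete already for some fixed $H$~\cite{FHW}.

\medskip
\noindent\textbf{Tournaments}, and more generally semi-complete digraphs, behave much better. Fradkin and Seymour~\cite{FS} showed that such a digraph has small pathwidth unless it contains a \emph{$k$-jungle}, that is, $k$ vertices no two of which can be separated by deleting fewer than $k$ others. Fomin and Pilipczuk~\cite[Theorem~1]{FP} made this dichotomy fixed-parameter tractable. In time $2^{O(k\log k)}n^3\log n$ their algorithm returns a path decomposition of width at most $4k^2+7k$ or a $k$-jungle, and the other algorithms of their paper are built on it. The proof constructs a maximal family of non-crossing separations, called a bundle, by means of color coding and flow computations, and it imports a structural lemma from~\cite{FS}.

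The simplest proof known to us is the later one of Pilipczuk~\cite{Pil}; see also the journal account~\cite{FP19}, which is still the tool used in recent work~\cite{KKL}. Pilipczuk slides a window along the out-degree ordering and covers the arcs that jump over it. The covers have to be consistent from one position to the next, which he achieves using the theory of maximum matchings. The process can fail in two ways, producing a \emph{degree tangle} or a \emph{matching tangle}, and each of these is turned into a jungle by its own argument. For degree tangles this takes K\H{o}nig's theorem and a case analysis. He obtains a $7$-approximation of pathwidth in time $O(kn^2)$, and extracts a jungle from a degree tangle in time $O(k^3n^2)$.

\medskip
\noindent\textbf{Our results.} We keep the out-degree ordering and dispense with the window, the two kinds of tangles, and all matching theory.

\begin{theorem}\label{thm:main}
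Given a semi-complete digraph $T=(V,E)$ and an integer $k\geq 1$, one can compute in time $O(|V|^2)$
\begin{itemize}
\item[(1)] a path decomposition of $T$ of width at most $12k-10$, or
\item[(2)] a $k$-jungle $Z$ in $T$.
\end{itemize}
In case (2), for all distinct $x,y\in Z$ and every $S\subseteq V\setminus\{x,y\}$ with $|S|<k$, the digraph $T-S$ has a path of length at most $5$ from $x$ to $y$.
\end{theorem}

Since $12k-10<4k^2+7k$ for every $k$, this contains the theorem of Fomin and Pilipczuk. The proof occupies Section~\ref{sec:proof} and uses no outside result. It rests on two observations. First, for any ordering of any digraph, a single pass over the arcs yields a path decomposition in which every bag is, up to one vertex, a matching across a cut of the ordering. Second, if the ordering is by out-degree and such a matching is large, then its last $k$ tails form a $k$-jungle.

The same decomposition is also a good approximation.

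\begin{theorem}\label{thm:approx}
Given a semi-complete digraph $T=(V,E)$, one can compute in time $O(|V|^2)$ a path decomposition of width at most $6\,\pw(T)$.
\end{theorem}

The gain here is in simplicity and in a running time free of $k$. We do not claim the constant as new: as far as we recall, the window method also reaches $6$ in~\cite{FP19}.

Because the paths in Theorem~\ref{thm:main} are short, a subdivision can be placed in the jungle greedily, as in~\cite{Pil}. This gives a self-contained proof of the principal application, \cite[Theorem~2]{FP}, whose bound is $g(|H|)n^3\log n$ for an elementary function $g$.

\begin{theorem}\label{thm:top}
Given a digraph $H$ and a semi-complete digraph $T=(V,E)$, one can decide in time $O(|V|^2)+2^{O(|H|^3)}|V|$ whether $T$ contains a subdivision of $H$.
\end{theorem}

The algorithm of~\cite{Pil}, with running time $2^{O(|H|\log|H|)}|V|^2$, has a better dependence on $H$. The remaining applications in~\cite{FP}, to rooted immersion and to vertex deletion, use the dichotomy as a black box, and we do not revisit them.

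\medskip
\noindent\textbf{Origin of the ideas.} Sorting by out-degree, treating a large forward matching as an obstacle, and looking for jungles with short paths are all due to Pilipczuk~\cite{Pil}. That small matchings across the cuts of an ordering imply small pathwidth underlies his algorithm too. For undirected graphs it was proved by Razgon~\cite{Raz}, using carefully aligned minimum vertex covers. Our Lemma~\ref{lem:swap} replaces these constructions by a swapping rule, which we have not found in the literature. In effect it runs the textbook greedy $2$-approximation for vertex cover on all cuts at once. Lemma~\ref{lem:king} is a robust form of Landau's observation~\cite{Lan} that a vertex of maximum out-degree in a tournament is a \emph{king}, meaning that it reaches every vertex in at most two steps. Similar counting appears in~\cite{Pil} and in work on linkages in tournaments, for instance~\cite{ZY}.

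\medskip
\noindent\textbf{Outline.} Section~\ref{sec:prelim} fixes the definitions. The three theorems are proved in Section~\ref{sec:main}, except for a dynamic program needed only for Theorem~\ref{thm:top}, which is in Appendix~\ref{sec:dp}. Section~\ref{sec:conclusion} lists some questions.

\section{Preliminaries}\label{sec:prelim}

Digraphs are finite and nonempty. Apart from the pattern $H$ in Theorem~\ref{thm:top}, they are \emph{simple}: they have no loops and no parallel arcs, though opposite arcs are allowed. We write $|H|=|V(H)|+|E(H)|$. A simple digraph is \emph{semi-complete} if every two vertices are joined by at least one arc, and a \emph{tournament} if they are joined by exactly one. An arc $(u,v)$ has \emph{tail} $u$ and \emph{head} $v$, and $N^+(u)$ is the set of out-neighbours of $u$. Paths are directed, and their length, possibly zero, is their number of arcs.

\medskip
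\noindent\textbf{Pathwidth and jungles.} Both notions are exactly those of~\cite{FP}.

\begin{definition}
A \emph{path decomposition} of a digraph $G$ is a sequence $(W_1,\dots,W_q)$ of vertex sets, called \emph{bags}, such that
\begin{itemize}
\item[(i)] each vertex lies in some bag;
\item[(ii)] the bags containing a given vertex are consecutive;
\item[(iii)] for each arc $(u,v)$ there are indices $i\geq j$ with $u\in W_i$ and $v\in W_j$.
\end{itemize}
Its \emph{width} is $\max_i|W_i|-1$. The least possible width is the \emph{pathwidth} $\pw(G)$.
\end{definition}

\begin{definition}
A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no arc from $A\setminus B$ to $B\setminus A$. Its \emph{order} is $|A\cap B|$. A set $Z$ of $k$ vertices is a \emph{$k$-jungle} if there is no separation $(A,B)$ of order less than $k$ such that $Z$ meets both $A\setminus B$ and $B\setminus A$.
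\end{definition}

\noindent\textbf{Forward matchings.} Given an ordering of the vertices, a \emph{forward matching} is a set of pairwise vertex-disjoint arcs in which all the tails precede all the heads.

\section{Main results}\label{sec:main}

\subsection{Decomposition or jungle: proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{lemma}\label{lem:swap}
Given a digraph $G$ and an ordering $v_1,\dots,v_n$ of its vertices, one can compute in time $O(n^2)$ a path decomposition $(W_1,\dots,W_{2n-1})$ and forward matchings $M_1,\dots,M_{2n-1}$ such that $|W_t|\leq 2|M_t|+1$ for every $t$.
\end{lemma}

\begin{proof}
Each vertex $v$ carries two numbers $\ell(v)<r(v)$, which define the bags
\[
W_t=\{v:\ \ell(v)\leq t<r(v)\}.
\]
Start with $\ell(v_i)=2i-1$ and $r(v_i)=2i$, so that each bag has at most one vertex. Then go through the arcs once, in any order, and apply the following rule.
\begin{center}
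\fbox{At the arc $(u,v)$: if $r(u)<\ell(v)$, swap the values of $r(u)$ and $\ell(v)$.}
\end{center}
The $2n$ numbers are only permuted, so they stay distinct. The values of $r$ only increase and those of $\ell$ only decrease. Hence, from the moment $(u,v)$ is processed, we have $\ell(v)<r(u)$. This says that the first bag containing $v$ is no later than the last bag containing $u$, which is condition (iii). Conditions (i) and (ii) hold throughout.

Consider a swap at $(u,v)$, and the indices $t$ with $r(u)\leq t<\ell(v)$ just before it. For these $t$ the bag $W_t$ contained neither $u$ nor $v$, and it gains both. No other bag changes. Let $M_t$ be the set of arcs whose swaps enlarged $W_t$. These arcs are therefore pairwise vertex-disjoint, and $|W_t|\leq 2|M_t|+1$. If $(v_i,v_j)\in M_t$, then just before its swap
\[
2i\leq r(v_i)\leq t<\ell(v_j)<2j .
\]
Thus $i\leq t/2<j$ for all arcs of $M_t$, so $M_t$ is a forward matching.

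Each arc is tested once and each vertex enters each bag at most once, so all the $W_t$ and $M_t$ are built in time $O(n^2)$.
\end{proof}

\begin{lemma}\label{lem:king}
Let $R$ be a tournament with out-degree function $d$, let $S\subseteq V(R)$, and let $x\notin S$ be a vertex. Each of the following sets is empty or has fewer than $2|S|$ elements:
\begin{itemize}
\item[(a)] the vertices $w\notin S$ with $d(w)\leq d(x)$ that $x$ cannot reach in at most two steps in $R-S$;
\item[(b)] the vertices $w\notin S$ with $d(w)\geq d(x)$ that cannot reach $x$ in at most two steps in $R-S$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U\neq\emptyset$ be the set in (a), and put $N=\{x\}\cup(N^+(x)\setminus S)$. The sets $N$ and $U$ are disjoint and no arc goes from $N$ to $U$, so every vertex of $U$ has an arc to every vertex of $N$. By averaging, some $w\in U$ also has at least $(|U|-1)/2$ out-neighbours in $U$. Hence
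\[
d(x)\ \geq\ d(w)\ \geq\ |N|+\frac{|U|-1}{2}\ \geq\ d(x)+1-|S|+\frac{|U|-1}{2},
\]
which gives $|U|<2|S|$. Reversing all arcs replaces $d$ by $|V(R)|-1-d$ and turns (a) into (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Obtain a tournament $R$ from $T$ by dropping one arc from each pair of opposite arcs, and let $d$ be the out-degree in $R$. Sort the vertices by non-decreasing $d$, and apply Lemma~\ref{lem:swap} to $T$ with this ordering. If $|M_t|\leq 6k-5$ for all $t$, output the decomposition; its width is at most $12k-10$. Otherwise take a forward matching $M_t$ with at least $6k-4$ arcs, and output the set $Z$ of its last $k$ tails. All this takes time $O(|V|^2)$.

It remains to verify the claims about $Z$. Let $M$ consist of the arcs of $M_t$ whose tails are not in $Z$. Then $|M|>5(k-1)$, and by the choice of the ordering
\[
d(a)\leq d(z)\leq d(b)\qquad\text{for all }(a,b)\in M\text{ and }z\in Z.
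\]
Let $x,y\in Z$ be distinct, and let $S\subseteq V\setminus\{x,y\}$ have size $s\leq k-1$. At most $s$ arcs of $M$ meet $S$. Among the others, by Lemma~\ref{lem:king}, at most $2s$ have a tail that $x$ cannot reach in at most two steps in $R-S$, and at most $2s$ have a head that cannot reach $y$ in at most two steps in $R-S$. As $|M|>5s$, some arc of $M$ is of none of these three kinds. Through it we get a walk, and hence a path, of length at most $2+1+2$ from $x$ to $y$ in $T-S$.

Finally, if $(A,B)$ is a separation with $x\in A\setminus B$ and $y\in B\setminus A$, then there is no path from $x$ to $y$ in $T-(A\cap B)$, so $|A\cap B|\geq k$. Thus $Z$ is a $k$-jungle.
\end{proof}

\subsection{Approximation of pathwidth: proof of Theorem~\ref{thm:approx}}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Use the same $R$, $d$, ordering and decomposition as above, and let $p=\pw(T)$. By Lemma~\ref{lem:swap} it suffices to show that $|M|\leq 3p$ for every forward matching $M$. If $p=0$, then $T$ is acyclic, hence a transitive tournament, and no arc points forward. So assume that $p\geq 1$ and $M\neq\emptyset$.

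Fix a path decomposition of width $p$. Among the heads of $M$ choose one, $y$, whose last bag $X$ comes as early as possible. Put $S=X\setminus\{y\}$. Let $Q$ be the set of vertices occurring only after $X$, and let $L$ consist of $y$ and the vertices occurring only before $X$. Then $L,S,Q$ partition $V$, no arc goes from $L$ to $Q$, and $y$ is the only head of $M$ in $L$.

At most $p+1$ arcs of $M$ meet $X$. Any other arc of $M$ has its head in $Q$, and hence also its tail $a$ in $Q$. Such a tail satisfies $d(a)\leq d(y)$ and cannot be reached from $y$ in $T-S$. By Lemma~\ref{lem:king}(a) there are at most $2p-1$ such tails. Hence $|M|\leq 3p$.
\end{proof}

\subsection{Topological containment: proof of Theorem~\ref{thm:top}}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
In $H$, subdivide every loop once, and subdivide once all but one arc of each class of parallel arcs. This at most triples $|H|$, and since $T$ is simple it does not change the answer. So let $H$ be simple, put $h=|H|$, and apply Theorem~\ref{thm:main} with $k=5h$.

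If a jungle $Z$ is returned, the answer is positive. Indeed, map $V(H)$ injectively into $Z$ and route the arcs of $H$ one at a time along paths of length at most $5$. Each time, take for $S$ all vertices used so far except the two ends of the required path. This is allowed because $|S|\leq |V(H)|+4|E(H)|<k$.

Otherwise we have a decomposition of width $O(h)$, and the dynamic program of Appendix~\ref{sec:dp} finds the answer in time $2^{O(h^3)}|V|$.
\end{proof}

\section{Conclusions and open problems}\label{sec:conclusion}

The dichotomy between pathwidth and jungles reduces to a swapping rule and a count of out-degrees, and one run of the algorithm serves all values of $k$. We have not tried to optimize the constants. What is the true approximation ratio of this procedure, and does it improve if the arcs are processed in a well-chosen order?

Lemma~\ref{lem:swap} holds for all digraphs; semi-completeness enters Theorem~\ref{thm:main} only through the choice of the ordering and Lemma~\ref{lem:king}. It would be interesting to know which other classes of digraphs have an easily computed ordering in which every large forward matching yields a jungle.

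\appendix

\section{Dynamic programming routine for topological containment}\label{sec:dp}

Let $H$ be simple, let $h=|H|$, and suppose that the decomposition of $T$ given by Lemma~\ref{lem:swap} has width $O(h)$. The routine below is an explicit version of the logical argument in~\cite{FP}, and it relies on their observation that a new vertex has arcs to all forgotten ones.

Read the decomposition as a sequence of $2|V|$ events: a vertex $v$ is \emph{introduced} at time $\ell(v)$ and \emph{forgotten} at time $r(v)$. The current bag consists of the vertices introduced and not yet forgotten. If $u$ is already forgotten when $v$ is introduced, then $(u,v)\notin E$ by (iii), and so $(v,u)\in E$.

\medskip
\noindent\textbf{Labelings.} Give each vertex of $T$ a label from $V(H)\cup E(H)\cup\{\bot\}$, using each label from $V(H)$ at most once. Vertices with labels in $V(H)$ are called \emph{branch vertices}. For an arc $e=(a,b)$ of $H$, let $T_e$ be the subdigraph induced by the vertices labeled $a$, $e$ or $b$. Then $T$ contains a subdivision of $H$ if and only if some labeling uses all labels from $V(H)$ and has, for every $e=(a,b)$, a path in $T_e$ from the vertex labeled $a$ to the vertex labeled $b$.

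\medskip
\noindent\textbf{States.} We label the vertices as they are introduced, and $T_e$ now refers to the part introduced so far. The \emph{ports} are the vertices of the current bag together with the forgotten branch vertices; the latter are recorded only by their labels. The \emph{state} of a partial labeling consists of
\begin{itemize}
\item the labels of the ports;
\item for each $e\in E(H)$, the reachability relation of $T_e$, restricted to the ports in $T_e$;
\item for each $e\in E(H)$, the set $F_e$ of ports reachable in $T_e$ from a forgotten vertex of $T_e$.
\end{itemize}
There are $O(h)$ ports, so at each time there are $2^{O(h^3)}$ states. We show that the next state is determined by the current state and the label of the new vertex, if there is one. An event at a vertex outside $T_e$ does not affect the data for $e$, so we describe the update for those $e$ with $v$ in $T_e$.

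\medskip
\noindent\textbf{Forget vertex step.} Add to $F_e$ all ports reachable from $v$ in $T_e$. Once this is done for all such $e$, delete $v$ from the state unless it is a branch vertex.

\medskip
\noindent\textbf{Introduce vertex step.} The in-neighbours of $v$ in $T_e$ all lie in the bag. Its out-neighbours in $T_e$ are some vertices of the bag and all the forgotten vertices of $T_e$. From the old state and the arcs between $v$ and the bag we can therefore compute the sets
\begin{align*}
P&=\{v\}\cup\{\text{ports that reach an in-neighbour of $v$ in the bag}\},\\
Q&=\{v\}\cup F_e\cup\{\text{ports reachable from an out-neighbour of $v$ in the bag}\},
\end{align*}
where reachability is taken in the old $T_e$. In the new $T_e$, these are exactly the ports that reach $v$ and the ports that $v$ reaches. Every new path passes through $v$, so the reachability relation is updated by adding $P\times Q$. A forgotten vertex reaches $v$ if and only if $F_e\cap P\neq\emptyset$, and in that case we add $Q$ to $F_e$.

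\medskip
Starting from the empty state, we compute the set of attainable states after each event, trying every admissible label for each introduced vertex. We accept if in some final state all labels from $V(H)$ occur and, for every $e=(a,b)$, the relation for $e$ contains $(a,b)$. With the adjacency matrix of $T$ at hand, each event takes time $2^{O(h^3)}$, so the total time is $2^{O(h^3)}|V|$.

\end{document}
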